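\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dto}{\overset{\cD}{\rightarrow}}
\newcommand{\wto}{\overset{w}{\rightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

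\title{\textbf{A short proof of the functional central limit theorem for
scan statistics in $M$-dependent random fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thresholds for scan statistics in image analysis can be obtained from a
functional central limit theorem of Kirch, Klein and Meyer, which covers
$M$-dependent random fields and windows with piecewise Lipschitz boundary.
We give a short, self-contained proof of this theorem. We write the scan
statistic as the integral of a pixelated window against pixelated noise, and
let the two resolutions vary separately. One maximal inequality then reduces
the problem to finite dimension and also constructs the Gaussian limit. No
lattice point estimate, Jordan measure or tightness criterion is needed. In a
separate addendum, the same scheme shows that the original moment condition
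can be weakened to finite variance.
\end{abstract}

\section{Introduction}

Functional central limit theorems (FCLTs) for sums of a random field over
rectangles are classical (see \citet{Wichura}). For more general sets one
usually smooths the sums by spreading each observation over its lattice cell.
Smoothed sums have been studied under independence (see \citet{BassPyke},
\citet{AlexanderPyke}), under mixing (see \citet{GoldieGreenwood}) and for
functions of i.i.d.\ fields (see \citet{EVW}, \citet{BiermeDurieu},
\citet{KVW}). Unsmoothed sums of independent variables fall within the scope
of bracketing central limit theorems (see \citet{Ossiander} and Section~2.11
of \citet{vdVW}).

Motivated by the detection of cracks in concrete, \citet{KKM} prove an FCLT
for unsmoothed sums of an $M$-dependent field over the translates of finitely
many windows (their Theorem~2.3). Theirs is the only proof of this result
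that we know of. They obtain the finite-dimensional distributions from a
central limit theorem for Jordan-measurable sets, after cutting the shifted
windows into disjoint pieces and moving these apart. They then bound the
modulus of continuity by a seven-term decomposition involving fattened
windows, and conclude with a criterion of \citet{Wichura}. Both parts rest on
estimates for numbers of lattice points. The closest other argument is that
of \citet{EVW} for smoothed sums. It combines a moment inequality for
weighted sums with two substantial cited results, a central limit theorem for
$m_n$-dependent fields and a chaining theorem under metric entropy. Carrying
it over to scan statistics would also require a uniform comparison of
smoothed and unsmoothed sums.

The proof below needs none of these cited results and no such comparison.
Its starting point is that the unsmoothed sum is \emph{exactly} a smoothed
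sum over a pixelated window, so that a change of resolution is the only
operation to be estimated. From the literature we use the
Marcinkiewicz--Zygmund inequality, Lyapunov's theorem, the Cram\'er--Wold
device and the portmanteau theorem.

The individual techniques are well known. Smoothing and the weighted moment
bound come from the papers above, and the splitting into residue classes is
also used by \citet{KKM}. The blocks are Bernstein's, as in
\citet{HoeffdingRobbins}, and the dyadic summation is Kolmogorov's chaining.
The limit is built as in L\'evy's construction of Brownian motion, and the
final approximation step is that of \citet{Billingsley}, Theorem~3.2. Our
contribution is the arrangement described in Section~\ref{sec_motivation}.

\subsection{Outline}

Section~\ref{sec_model} fixes the model and Section~\ref{sec_motivation}
explains the idea. The results are stated in Section~\ref{sec_results}.
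Appendix~\ref{sec_proofs} and the three lemmas of Appendix~\ref{sec_aux}
contain the complete proof of the FCLT. The extension to finite variance is
proved in Appendix~\ref{sec_variance} and is not used elsewhere.

\subsection{Statistical model}\label{sec_model}

Throughout, $|\cdot|$ is the maximum norm on $\R^p$ or $\R^P$, and $\lambda$
is Lebesgue measure. We write $\|\cdot\|_q$ for the $L^q$-norm of a random
variable, $\|\cdot\|_{L^2}$ for the norm of $L^2(\R^p,\lambda)$, and
$\|\cdot\|_\infty$ for the supremum norm over $[0,1]^p$. A field
$(\epsilon_k)_{k\in\Z^p}$ is \emph{$M$-dependent}, with $M\in\N_0$, if the
families $(\epsilon_k)_{k\in I}$ and $(\epsilon_l)_{l\in J}$ are independent
whenever $|k-l|>M$ for all $k\in I$, $l\in J$. We work under the null
hypothesis with mean zero, so the observations are the errors $\epsilon_k$.

\begin{Assumption}\label{ass_errors}
The field $(\epsilon_k)_{k\in\Z^p}$ is strictly stationary, centered and
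$M$-dependent, and $\E|\epsilon_0|^r<\infty$ for some $r>2p$. Its long-run
variance is $\sigma^2=\sum_{|h|\le M}\Cov(\epsilon_0,\epsilon_h)$.
\end{Assumption}

For $x\in\R^p$ and $N\in\N$ put $\fl{x}_N=\fl{Nx}/N$, with the integer part
taken in each coordinate, and put $\fl{x}_\infty=x$. For a window
$A\subset[0,1]^p$, its translates $A(s)=A+s$ and $T\in\N$, the local sums are
\[
S_A(\fl{s}_T)=\sum_{k\in\Z^p:\ k/T\in A(\fl{s}_T)}\epsilon_k,
\qquad s\in[0,1]^p.
\]

\begin{Remark}
\citet{KKM} word the definition of $M$-dependence for pairs of variables, but
their proofs use the standard definition given above. Pairwise independence
would not suffice (compare \citet{Janson}). Indeed, if $\Theta,\Psi$ are
independent and uniform on $[0,2\pi)$, then $\epsilon_k=\cos(\Theta+k\Psi)$
is stationary and pairwise independent with $\sigma^2=1/2$, while its partial
sums are bounded by $1/|\sin(\Psi/2)|$.
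\end{Remark}

\subsection{Motivation: separate resolutions for noise and window}
\label{sec_motivation}

For a bounded Borel function $f$ with bounded support, define the
\emph{noise at resolution $T$} by
\begin{equation}\label{eq_noise}
W_T(f)=\sum_{k\in\Z^p}a_k\epsilon_k,\qquad
a_k=T^{p/2}\int_{(k+[0,1)^p)/T}f\,d\lambda.
\end{equation}
For $N\in\N\cup\{\infty\}$, the \emph{window at resolution $N$} is the
function $g_N(s)=g_N^A(s)$ given by
\[
g_N(s)(x)=\one_A\big(\fl{x}_N-\fl{s}_N\big),\qquad x\in\R^p.
\]
In particular $g_\infty(s)=\one_{A(s)}$. On the cell $(k+[0,1)^p)/T$, the
function $g_T(s)$ is constant and equal to $\one_{A(\fl{s}_T)}(k/T)$. Hence
\begin{equation}\label{eq_identity}
T^{-p/2}S_A(\fl{s}_T)=W_T(g_T(s)).
\end{equation}
Let $W$ be Gaussian white noise of intensity $\sigma^2$, that is,
$W(f)=\sigma\sum_n\langle f,e_n\rangle\zeta_n$ with an orthonormal basis
$(e_n)$ of $L^2(\R^p)$ and i.i.d.\ standard normal $\zeta_n$. The proof
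follows the scheme
\[
W_T(g_T(\cdot))\ \approx\ W_T(g_N(\cdot))\
\xrightarrow[T\to\infty]{\cD}\ W(g_N(\cdot))\ \approx\ W(g_\infty(\cdot)).
\]
For fixed $N$ the convergence in the middle is finite-dimensional. The two
approximations follow from one inequality, because $W_T$ and $W$ obey the
same moment bound. That bound involves only $\|f\|_{L^2}$, which is why no
lattice points near the boundary of a window have to be counted.

\section{Asymptotic results}\label{sec_results}

We begin with a central limit theorem for a single test function. It is
standard, and we prove it to keep the paper self-contained. Only the case of
step functions will be used.

\begin{Theorem}\label{thm_clt}
Let Assumption~\ref{ass_errors} hold, and let $f$ be a bounded Borel function
with bounded support that is continuous almost everywhere. Then
$W_T(f)\dto\mathcal N(0,\sigma^2\|f\|_{L^2}^2)$ as $T\to\infty$.
\end{Theorem}

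The condition on the windows is that of \citet{KKM}.

\begin{Assumption}\label{ass_sets}
The set $A\subset[0,1]^p$ is compact, and $\partial A$ is covered by the
images of finitely many Lipschitz maps $f_1,\dots,f_K:[0,1]^{p-1}\to\R^p$.
\end{Assumption}

Following \citet{Wichura}, let $\cD([0,1]^p)$ be the uniform closure of the
step functions whose steps are products of intervals of the form $[a,b)$ or
$\{1\}$. Weak convergence $X_T\wto X$ in the \emph{U-topology} means that
$\E\Phi(X_T)\to\E\Phi(X)$ for every bounded $\Phi:\cD([0,1]^p)\to\R$ that is
continuous for $\|\cdot\|_\infty$ and measurable for the $\sigma$-algebra
generated by the point evaluations. The next result is Theorem~2.3 of
\citet{KKM}, where in addition $\sigma^2>0$ and $G$ is uniformly continuous.

\begin{Theorem}\label{thm_fclt}
Let Assumption~\ref{ass_errors} hold, let $A_1,\dots,A_P$ satisfy
Assumption~\ref{ass_sets}, and let $G:\R^P\to\R$ be continuous. Put
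\[
\Sp_T(s)=T^{-p/2}\big(S_{A_1}(\fl{s}_T),\dots,S_{A_P}(\fl{s}_T)\big)'.
\]
There is a centered Gaussian process $Z=(Z_1,\dots,Z_P)'$ on $[0,1]^p$ with
\[
\Cov(Z_i(s),Z_j(t))=\sigma^2\lambda\big(A_i(s)\cap A_j(t)\big)
\]
such that, as $T\to\infty$,
\[
\big(G(\Sp_T(s))\big)_{s\in[0,1]^p}\wto\big(G(Z(s))\big)_{s\in[0,1]^p}
\quad\text{in the U-topology on }\cD([0,1]^p).
\]
\end{Theorem}

The process $Z$ has continuous paths, see Remark~\ref{rem_cont}. The moment
condition can be reduced to the least one under which $\sigma^2$ is defined.
This needs one further classical device, a truncation level that depends on
the scale, as in \citet{Bass}, \citet{AlexanderPyke} and \citet{Ossiander}.

\begin{Theorem}\label{thm_variance}
Theorems~\ref{thm_clt} and~\ref{thm_fclt} remain true if the moment condition
in Assumption~\ref{ass_errors} is replaced by $\E\epsilon_0^2<\infty$.
\end{Theorem}

\section{Conclusions}

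Once the window is given its own resolution, the FCLT for scan statistics
follows from a central limit theorem for step functions and one maximal
inequality. The shape of the window enters only through the volume of a
neighborhood of its boundary. The limit results that \citet{KKM} deduce from
their FCLT can therefore be based on the argument given here. Like their
theorem, it concerns windows of fixed relative size and does not cover
shrinking windows.

\appendix
\part*{Appendix}

Constants $C$ may depend on $p$, $P$, $M$, $r$, the windows and the law of
the errors, but not on $T$, $N$, $N'$ or $s$. We put $\theta=1/2-p/r>0$.

\section{Proofs}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_clt}]
Let $L=\lceil\sqrt T\rceil$. For $j\in\Z^p$ put $x_j=(L+M)j/T$, and define
\[
U_j=\sum_{l\in\{0,\dots,L-1\}^p}\epsilon_{(L+M)j+l},\qquad
f_T=\sum_j f(x_j)\,\one_{x_j+[0,L/T)^p}.
\]
The tiles $x_j+[0,(L+M)/T)^p$ partition $\R^p$. The function equal to
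$f(x_j)$ on the $j$th tile tends to $f$ in $L^2$ by dominated convergence,
and $f_T$ is obtained from it by deleting a fraction $1-(L/(L+M))^p\to0$ of
each tile. Thus $\|f_T-f\|_{L^2}\to0$, and by Lemma~\ref{lem_moment} it
suffices to consider
\[
W_T(f_T)=T^{-p/2}\sum_j f(x_j)U_j.
\]
The $U_j$ are i.i.d.\ and centered. For $L\ge M$,
\[
\Var W_T(f_T)=\|f_T\|_{L^2}^2\,\frac{\Var U_0}{L^p}
=\|f_T\|_{L^2}^2\sum_{|h|\le M}\Cov(\epsilon_0,\epsilon_h)
\prod_{i=1}^p\Big(1-\frac{|h_i|}{L}\Big)\to\sigma^2\|f\|_{L^2}^2.
\]
Only $O((T/L)^p)$ summands of $W_T(f_T)$ are nonzero. Since
$U_0=L^{p/2}W_L(\one_{[0,1)^p})$, Lemma~\ref{lem_moment} shows that each has
$r$th absolute moment $O((L/T)^{pr/2})$. As $r>2$, the sum of these moments
tends to zero, and Lyapunov's theorem gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fclt}]
Let $\cB_N$ be the finite-dimensional space of functions $[0,1]^p\to\R^P$
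that depend on $s$ only through $\fl{s}_N$. Since
$\cB_N\cup\cB_{N'}\subset\cB_{NN'}$, the uniform closure $\cB$ of
$\bigcup_N\cB_N$ is a separable Banach space. Define random elements of
$\cB_N$ by
\[
X_{T,N}(s)=\big(W_T(g_N^{A_i}(s))\big)_{i\le P},\qquad
X_N(s)=\big(W(g_N^{A_i}(s))\big)_{i\le P}.
\]
By \eqref{eq_identity} we have $\Sp_T=X_{T,T}$. Lemma~\ref{lem_max}, applied
to each window, therefore gives
\begin{align}
\E\|\Sp_T-X_{T,N}\|_\infty&\le CN^{-\theta}\qquad(T\ge N),\label{eq_data}\\
\E\|X_{N'}-X_N\|_\infty&\le CN^{-\theta}\qquad(N'\ge N).\label{eq_gauss}
\end{align}

\emph{The limit.} By \eqref{eq_gauss},
$\sum_m\|X_{2^{m+1}}-X_{2^m}\|_\infty$ has finite mean. So $X_{2^m}$
converges almost surely in $\cB$ to some $Z$, and
$\E\|Z-X_N\|_\infty\le CN^{-\theta}$ by Fatou's lemma. By
Lemma~\ref{lem_window}, $g_N^{A_i}(s)\to\one_{A_i(s)}$ in $L^2$. Hence
$Z_i(s)=W(\one_{A_i(s)})$ almost surely for each $s$, and $Z$ is centered
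Gaussian with the stated covariance.

\emph{Fixed resolution.} A linear combination of the finitely many values of
the components of $X_{T,N}$ equals $W_T(f)$ for a step function $f$ that does
not depend on $T$. The same combination for $X_N$ equals $W(f)$.
Theorem~\ref{thm_clt} and the Cram\'er--Wold device yield $X_{T,N}\dto X_N$
in $\cB_N$ as $T\to\infty$.

\emph{Conclusion.} Let $\varphi:\cB\to\R$ be bounded and $1$-Lipschitz.
Comparing $\Sp_T$ with $X_{T,N}$, then $X_{T,N}$ with $X_N$, and then $X_N$
with $Z$, we obtain
\[
\limsup_{T\to\infty}|\E\varphi(\Sp_T)-\E\varphi(Z)|\le CN^{-\theta}
\qquad\text{for every }N.
\]
So the left-hand side is zero. On a separable metric space, convergence of
expectations for bounded Lipschitz functions implies it for all bounded
continuous functions (\citet{Dudley}, Theorem~11.3.3). Finally, $G$ is
uniformly continuous on bounded sets and $G\circ x$ is a step function for
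$x\in\cB_N$. Hence $x\mapsto G\circ x$ maps $\cB$ continuously into
$\cD([0,1]^p)$. For bounded continuous $\Phi$ on $\cD([0,1]^p)$, the function
$x\mapsto\Phi(G\circ x)$ is thus bounded and continuous on $\cB$, and
$\E\Phi(G\circ\Sp_T)\to\E\Phi(G\circ Z)$.
\end{proof}

\section{Three auxiliary inequalities}\label{sec_aux}

\begin{Lemma}\label{lem_moment}
For $q\ge2$ and any strictly stationary, centered, $M$-dependent field,
\[
\|W_T(f)\|_q\le c_q(M+1)^p\,\|\epsilon_0\|_q\,\|f\|_{L^2},
\]
where $c_q$ depends only on $q$.
\end{Lemma}

\begin{proof}
The Cauchy--Schwarz inequality on each cell gives
$\sum_k a_k^2\le\|f\|_{L^2}^2$ in \eqref{eq_noise}. Split the sum into the
$(M+1)^p$ residue classes of $k$ modulo $M+1$. Within a class the summands
are independent. To each class apply the Marcinkiewicz--Zygmund inequality in
the form $\|\sum_k\xi_k\|_q\le c_q(\sum_k\|\xi_k\|_q^2)^{1/2}$, valid for
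independent centered $\xi_k$ and $q\ge2$ (see \citet{Gut}, Chapter~3).
\end{proof}

\begin{Lemma}\label{lem_window}
Let $A$ satisfy Assumption~\ref{ass_sets}, and for $N\in\N$ let
$\Gamma_N=\{y:\dist(y,\partial A)\le4/N\}$. Then $\lambda(\Gamma_N)\le C/N$.
For $N\le N'\le\infty$ and $|s-t|\le1/N$,
\[
|g_{N'}(t)-g_N(s)|\le\one_{\Gamma_N+\fl{s}_N},
\qquad\text{and hence}\qquad
\|g_{N'}(t)-g_N(s)\|_{L^2}\le CN^{-1/2}.
\]
\end{Lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant for all the $f_i$. Cutting
$[0,1]^{p-1}$ into cubes of side $1/N$, we cover $\partial A$ by $KN^{p-1}$
sets of diameter at most $\Lambda/N$. So $\Gamma_N$ is covered by $KN^{p-1}$
cubes of side $(\Lambda+8)/N$, and $\lambda(\Gamma_N)\le K(\Lambda+8)^p/N$.

The points $\fl{x}_N-\fl{s}_N$ and $\fl{x}_{N'}-\fl{t}_{N'}$ both lie within
distance $4/N$ of $x-\fl{s}_N$. If exactly one of them belongs to $A$, the
segment between them meets $\partial A$, and so $x-\fl{s}_N\in\Gamma_N$.
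\end{proof}

\begin{Lemma}\label{lem_max}
Let Assumptions~\ref{ass_errors} and~\ref{ass_sets} hold, and let $V$ be $W$
or any of the $W_T$. Then for all integers $N'\ge N\ge1$,
\[
\E\sup_{s\in[0,1]^p}\big|V(g_{N'}(s))-V(g_N(s))\big|\le CN^{-\theta}.
\]
\end{Lemma}

\begin{proof}
We have $\|V(f)\|_r\le C\|f\|_{L^2}$, by Lemma~\ref{lem_moment} for $W_T$
and by normality for $W$. By linearity and Lemma~\ref{lem_window}, each
difference under the supremum has $L^r$-norm at most $CN^{-1/2}$.

Suppose first that $N'\le2N$. As $u$ runs through $[0,1]$, the pair
$(\fl{u}_N,\fl{u}_{N'})$ changes at most $N+N'$ times. The supremum is
therefore a maximum of at most $(4N)^p$ variables, and the inequality
\begin{equation}\label{eq_union}
\E\max_{i\le n}|\xi_i|\le\Big(\sum_{i\le n}\E|\xi_i|^r\Big)^{1/r}
\le n^{1/r}\max_{i\le n}\|\xi_i\|_r
\end{equation}
bounds its mean by $CN^{p/r-1/2}=CN^{-\theta}$. For general $N'$, pass from
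$N$ to $N'$ through the resolutions $\min(2^jN,N')$, $j\ge0$. The resulting
bounds add up to at most $C\sum_{j\ge0}(2^jN)^{-\theta}\le CN^{-\theta}$.
\end{proof}

This completes the proof of Theorem~\ref{thm_fclt}.

\begin{Remark}\label{rem_cont}
The differences $X_N(s)-X_N(t)$ with $|s-t|\le1/N$ comprise at most
$3^p(N+1)^p$ random vectors, each of $L^r$-norm at most $CN^{-1/2}$ by
Lemma~\ref{lem_window}. Together with \eqref{eq_union} and
$\E\|Z-X_N\|_\infty\le CN^{-\theta}$, this gives
$\E\sup_{|s-t|\le1/N}|Z(s)-Z(t)|\le CN^{-\theta}$. The supremum decreases in
$N$, so $Z$ is almost surely continuous.
\end{Remark}

\section{Errors with finite variance}\label{sec_variance}

\begin{proof}[Proof of Theorem~\ref{thm_variance}]
The estimates for $W$ hold with any $r>2p$. We take $r=4p$, so that
$\theta=1/4$. Higher moments of the errors were used only for Lyapunov's
condition and for \eqref{eq_data}, and the latter was needed only in the
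limit $T\to\infty$. We replace these two steps.

For an interval $J\subset[0,\infty)$, let $W_T^J$ and $\overline W_T^J$ be
defined by \eqref{eq_noise} with $\epsilon_k$ replaced by the centered
versions of $\epsilon_k\one_J(|\epsilon_k|)$ and
$|\epsilon_k|\one_J(|\epsilon_k|)$, respectively. Put
$\tau(b)=\E[\epsilon_0^2\one_{\{|\epsilon_0|>b\}}]$, so that $\tau(b)\to0$ as
$b\to\infty$.

\emph{Lindeberg's condition.} Write $\eta_L=L^{-p/2}U_0=W_L(\one_{[0,1)^p})$
and split $W_L=W_L^{[0,b]}+W_L^{(b,\infty)}$. By Lemma~\ref{lem_moment},
$\eta_L$ is the sum of a variable of $L^4$-norm at most $Cb$ and one of
$L^2$-norm at most $C\tau(b)^{1/2}$. So the $\eta_L^2$ are uniformly
integrable. Each Lindeberg sum for $W_T(f_T)$ is
$O(\E[\eta_L^2\one_{\{|\eta_L|>c(T/L)^{p/2}\}}])$ for some $c>0$, and hence
tends to zero. Lindeberg's theorem now gives Theorem~\ref{thm_clt}.

\emph{Two estimates.} Put $b_N=T^{p/2}N^{-1/2}$. If $J\subset[0,b_N]$,
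$|f|\le1$ and $\|f\|_{L^2}^2\le C/N$, then
\begin{equation}\label{eq_ros}
\|W_T^J(f)\|_r+\|\overline W_T^J(f)\|_r\le CN^{-1/2}.
\end{equation}
Indeed, the summands are bounded by $2N^{-1/2}$ and their variances add up to
at most $C/N$. On each residue class modulo $M+1$ we may apply Rosenthal's
inequality
$\E|\sum_k\xi_k|^r\le c_r'\{(\sum_k\E\xi_k^2)^{r/2}+\sum_k\E|\xi_k|^r\}$,
valid for independent centered $\xi_k$ (see \citet{Gut}, Chapter~3).

Next, let $J\subset(b,\infty)$ with $b>0$, and let $|f|\le h$. The triangle
inequality and $\E[|\epsilon_0|\one_J(|\epsilon_0|)]\le\tau(b)/b$ give
\begin{equation}\label{eq_bracket}
|W_T^J(f)|\le\overline W_T^J(h)+2T^{p/2}\,\frac{\tau(b)}{b}\int h\,d\lambda.
\end{equation}

\emph{Change of resolution.} Fix a window. We lower its resolution only for
the small errors: for $N\le T$ let
\[
Y_N(s)=W_T^{[0,b_N]}(g_N(s))+W_T^{(b_N,\infty)}(g_T(s)).
\]
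Then $Y_T(s)=W_T(g_T(s))$. For $N\le N'\le\min(2N,T)$ and $J=(b_{N'},b_N]$,
\[
Y_{N'}(s)-Y_N(s)=W_T^{[0,b_{N'}]}\big(g_{N'}(s)-g_N(s)\big)
+W_T^J\big(g_T(s)-g_N(s)\big).
\]
By Lemma~\ref{lem_window} and \eqref{eq_bracket}, the second term is at most
$\overline W_T^J(\one_{\Gamma_N+\fl{s}_N})+CN^{-1/2}$ in absolute value. As
$s$ varies, this bound and the first term each run through at most $(4N)^p$
random variables. Thus \eqref{eq_ros} and \eqref{eq_union} yield
$\E\|Y_{N'}-Y_N\|_\infty\le CN^{-1/4}$. Summing over doublings as in
Lemma~\ref{lem_max}, we get $\E\|Y_T-Y_N\|_\infty\le CN^{-1/4}$ for all
$N\le T$.

Finally, $Y_N(s)-W_T(g_N(s))=W_T^{(b_N,\infty)}(g_T(s)-g_N(s))$. We apply
\eqref{eq_bracket} with $h=\one_{[0,3]^p}$, whose first term is centered and
does not depend on $s$. For fixed $N$ this gives
\[
\E\|Y_N-W_T(g_N(\cdot))\|_\infty\le2\cdot3^pN^{1/2}\tau(b_N)\to0
\qquad\text{as }T\to\infty.
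\]
Summing over the windows, we obtain
$\limsup_{T\to\infty}\E\|\Sp_T-X_{T,N}\|_\infty\le CN^{-1/4}$. This takes the
place of \eqref{eq_data} in the proof of Theorem~\ref{thm_fclt}.
\end{proof}

\end{document}
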